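\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{Claim*}{Claim}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\on{\operatorname}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\cal{\mathcal}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Im}{\on{Im}}
\renewcommand{\Re}{\on{Re}}

\begin{document}

\title[A Cremer Julia set of measure zero]{The Julia set of an entire function with a Cremer point can have measure zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Can a Julia set that contains a Cremer point have measure zero? Ch\'eritat asked this for rational maps in \cite{Chunt} (see \cite[Question~1.1]{QQ}). We show that for entire functions the answer is yes.

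\section{Theorem}

\subsection{In short}

A fixed point is a \emph{Cremer point} if its multiplier is $e^{2\pi i\theta}$ with $\theta\in\R\setminus\mathbb{Q}$ and the map is not linearizable there. The Julia set of $f$ is denoted by $J(f)$.

\begin{theorem}\label{thm_main}
For every $\lambda$ in a dense $G_\delta$ subset of the unit circle, there is a transcendental entire function $f(z)=\lambda z+O(z^2)$ such that $0$ is a Cremer point and
\[\on{leb}J(f)=0.\]
Moreover $f$ has no critical point, and almost every orbit converges to an attracting cycle.
\end{theorem}

As far as we know, these are the first Julia sets with a Cremer point that are shown to have measure zero. They also show that the positive measure of the known quadratic Cremer Julia sets is not forced by the multiplier alone:

\begin{theorem}\label{thm_same}
For a dense set of $\lambda$ in the unit circle, the conclusion of theorem~\ref{thm_main} holds while the Julia set of $\lambda z+z^2$ has positive measure.
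\end{theorem}

The quadratic half of theorem~\ref{thm_same} comes from the recent preprint \cite{QQ}. Theorem~\ref{thm_main} uses only classical results.

We do not settle the question for rational maps. Our method creates infinitely many attracting cycles, so it cannot work in a fixed degree.

\subsection{More details}\label{subsec_details}

Let $\cal E$ be the set of entire functions without critical points such that $f(0)=0$ and $|f'(0)|=1$. We give it a complete metric defining locally uniform convergence. By \emph{area} we mean spherical area, normalized so that $\C$ has area $1$. Let $\nu(f)$ be the area of the set of points that are not attracted by any attracting cycle of $f$.

\begin{definition}
A function $f\in\cal E$ is \emph{admissible of order $m\geq2$} if it has at least $m-1$ attracting cycles and
\[f(z)=\lambda\int_0^z e^{P(t)}\,dt,\]
where $P$ is a polynomial of degree $m$ with $P(0)=0$.
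\end{definition}

\begin{proposition}\label{prop_half}
Let $f$ be admissible of order $m$, with $\nu(f)<\nu_0$. Then every neighborhood of $f$ in $\cal E$ contains an admissible function $\wt f$ of order $m+1$ with
\[\nu(\wt f)<\nu_0/2.\]
\end{proposition}

The proof uses parabolic enrichment, which we now recall. Let $f$ be entire, with $f(0)=0$ and $f'(0)=e^{2\pi ip/q}$, where $p/q$ is irreducible. Assume that $0$ is \emph{non degenerate}: it has exactly $q$ attracting petals. Let $B$ be its parabolic basin. Put $T_\sigma(w)=w+\sigma$ and $E(w)=e^{2\pi iw}$.

Let $\psi:\C\to\C$ be the extended Fatou parametrization of one repelling petal, so that $\psi\circ T_1=f^q\circ\psi$. For $\Im w$ large, $\psi(w)$ lies in the basin $B^0$, under $f^q$, of one attracting petal. Let $\phi$ be the attracting Fatou coordinate on $B^0$. As in \cite{Cgeom}, we extend it to $B$ by setting $\phi=\phi\circ f^j$ on $f^{-j}(B^0)$ for $0\leq j<q$. Thus
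\[\phi\circ f\equiv\phi \bmod \Z.\]
The map $\phi\circ\psi$ commutes with $T_1$. The \emph{horn map} $h$ is defined by $h\circ E=E\circ\phi\circ\psi$. It extends holomorphically to the open subset
\[\Omega=E(\psi^{-1}(B))\cup\{0,\infty\}\]
of the sphere, and fixes $0$ and $\infty$ with non zero multipliers. We choose the additive constant in $\phi$ so that $h'(0)=1$, and set
\[g_\sigma=\psi\circ T_\sigma\circ\phi,\qquad h_\sigma=e^{2\pi i\sigma}h.\]
The $g_\sigma$ are the \emph{Lavaurs maps}. If $f$ depends holomorphically on a parameter in a disk, with constant multiplier, and $0$ stays non degenerate, then $\phi$, $\psi$ and $h$ can be chosen to depend holomorphically on the parameter. For these facts and the next one, see \cite{Lav,D,S1,S2,Cthese}.

\begin{theorem*}[Douady, Lavaurs, Shishikura]
Write $p/q$ as a continued fraction $[d_0;d_1,\dots,d_r]$ with $r$ even. Given $\sigma\in\R$, let
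\[\theta_n=[d_0;d_1,\dots,d_r,n-\sigma],\qquad f_n=e^{2\pi i(\theta_n-p/q)}f.\]
There are integers $k_n\to+\infty$ such that, for every $k\in\Z$, the iterates $f_n^{k_n+qk}$ tend to $g_{\sigma+k}$ locally uniformly on $B^0$.
\end{theorem*}

It follows that any finite composition of maps $g_{\sigma+k}$, $k\in\Z$, is a limit of iterates of $f_n$ near each point where it is defined.

\section{Proof}

A quadratic Julia set with a Siegel disk has measure zero if the rotation number has bounded type \cite{P,McM}, and more generally for almost every rotation number \cite{PZ}. Ch\'eritat \cite{Cmes} proved the bounded type statement for Julia-Lavaurs sets. This was part of the work on Douady's plan, which led Buff and Ch\'eritat to Cremer Julia sets of positive measure \cite{BC}. Qiao and Qu \cite{QQ} have given an explicit arithmetic condition for positive measure, and conjecture that all quadratic Cremer Julia sets have positive measure. For entire functions, the classical criterion for measure zero, due to Eremenko and Lyubich \cite{EL}, puts conditions on the singular orbits that exclude Cremer points.

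We borrow from Douady's plan the idea of successive perturbations, but we want each of them to lose area. Raising the order by one gives the indifferent point a second singular value. We will find a parabolic parameter that can be perturbed in two ways, each of which spends one singular value on a new attracting cycle. Almost every point is attracted to some attracting cycle after one perturbation or after the other. So one of the two perturbations captures at least half of the remaining area, and we never need to know how this area is distributed.

Several ingredients are known ideas. Making an end of the horn map parabolic is Shishikura's device \cite{S1}. The covering property of horn maps is in \cite{E,BE}. That a parabolic point with very negative iterative residue attracts two singular values is in the spirit of \cite{Be2,BE}. Our search for degenerate parabolic points was suggested by the case of cubic polynomials \cite{Ccubic}. The classification of points in section~\ref{subsec_N} and the proof of lemma~\ref{lem_null} follow \cite{Cmes} and \cite{L}.

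The euclidean disk of center $z$ and radius $r$ is denoted by $D(z,r)$.

\subsection{Remark about the functions $\int e^P$}

Let $f=\lambda\int_0^ze^{P}$ with $\deg P=m\geq1$. We will use the following facts.
\begin{enumerate}
\item[(F1)] The function $f$ is bounded in some sector. It has no critical point and at most $m$ finite asymptotic values \cite{N}. We call them the \emph{singular values}; $f$ is a covering over their complement in $\C$.
\item[(F2)] The basin of every attracting cycle, and of every cycle of petals, contains a singular value. Cremer points and boundaries of Siegel disks lie in the closure of the singular orbits \cite{Be1}. Every Fatou component is eventually mapped to an attracting basin, a parabolic basin or a Siegel disk \cite{EL}.
\item[(F3)] If every singular value lies in an attracting or parabolic basin, then $\on{leb}J(f)=0$. This is proved in \cite[\S7]{EL} for entire functions with finitely many singular values, under a condition that holds for any function bounded in a sector.
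\end{enumerate}

\subsection{Reduction to proposition~\ref{prop_half}}\label{subsec_red}

A compact subset of an attracting basin stays in an attracting basin after a small perturbation. Hence the sets $\{\nu<\nu_0\}$ are open in $\cal E$.

Suppose that $f\in\cal E$ and $\nu(f)=0$. Then $f$ is not a rotation, so it is transcendental, having no critical point. Its Julia set has measure zero. It has no Siegel disk and no parabolic basin, since these would contribute to $\nu(f)$. So $0$ is a Cremer point. It is therefore enough to produce functions with $\nu(f)=0$.

We first find an admissible function for each multiplier $\lambda\neq\pm1$. The function
\[\zeta\mapsto\int_0^1\exp\big(-t+\zeta(t^2-t)\big)\,dt\]
is entire, non constant, and real on $\R$. If it omitted $\overline\lambda$ it would also omit $\lambda$, against Picard's theorem. So it takes the value $\overline\lambda$ at some non real $\zeta$. With $P(t)=-t+\zeta(t^2-t)$ we get $f(1)=1$ and $|f'(1)|=1/e$. This $f$ is admissible of order $2$, and $\nu(f)<1$.

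A \emph{box of level $n$} is a pair $(I,\cal U)$ such that:
\begin{itemize}
\item $\cal U\subset\cal E$ is open, has diameter $<2^{-n}$, and $\nu<2^{-n}$ on $\cal U$;
\item $I$ is a non empty open arc of the unit circle, and each $\lambda\in I$ is the multiplier at $0$ of an admissible element of $\cal U$.
\end{itemize}
If $f$ is admissible, so is $e^{it}f$ for small real $t$. So every admissible $f$ with $\nu(f)<2^{-n}$ gives boxes of level $n$ in which $I\ni f'(0)$ and $\cal U\ni f$ are as small as we like.

Choose a maximal family of boxes of level $0$ with disjoint arcs. Their union is dense in the circle. For each chosen box $(I,\cal U)$ of level $n$, choose a maximal family of boxes $(I',\cal U')$ of level $n+1$ with disjoint arcs $I'\subset I$ and with $\overline{\cal U'}\subset\cal U$. By proposition~\ref{prop_half}, the union of these arcs is dense in $I$.

The numbers $\lambda$ that belong to a chosen arc of every level form a dense $G_\delta$ set. For such a $\lambda$, the corresponding sets $\cal U$ shrink to a function $f\in\cal E$ with $f'(0)=\lambda$ and $\nu(f)=0$. Thus proposition~\ref{prop_half} implies theorem~\ref{thm_main}.

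\subsection{One more singular value}

From now on we fix an admissible function $\lambda_0\int_0^ze^P$ of order $m$, with $\nu<\nu_0$, and a neighborhood $\cal U$ of it. By (F2), the indifferent point prevents one singular value from lying in an attracting basin. So there are exactly $m-1$ attracting cycles. We call them, and their continuations, the \emph{old cycles}. Set
\[f_{\lambda,s}(z)=\lambda\int_0^z\exp\big(P(t)+st^{m+1}\big)\,dt.\]
Let $A=A_{\lambda,s}$ be the union of the basins of the old cycles.

Choose a compact set $K\subset A_{\lambda_0,0}$ of area $>1-\nu_0$ that contains a disk $D(z_K,r_K)$ and the singular values lying in $A_{\lambda_0,0}$ in its interior. Then choose an open arc $I\ni\lambda_0$ of the unit circle and $\delta>0$, so small that for $\lambda\in I$ and $|s|<3\delta$:
\begin{enumerate}
\item $f_{\lambda,s}\in\cal U$, the old cycles persist, and $K\subset A_{\lambda,s}$;
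\item exactly one singular value $v_\lambda$ of $f_{\lambda,0}$ lies outside $A$, and it depends continuously on $\lambda$.
\end{enumerate}
By (F1) and (F2), at most two singular values of $f_{\lambda,s}$ lie outside $A$.

We only consider parameters in this range. We must find one with $s\neq0$, with a new attracting cycle, and with $\nu(f_{\lambda,s})<\nu_0/2$.

\subsection{Covering properties}

\begin{definition}
The class $\cal H_k$ consists of the holomorphic maps $h:W\to\C$ such that $W\subsetneq\C$ is a simply connected domain, $h^{-1}(0)=\{0\}$, $h'(0)=1$, and $h$ is a covering over $\C^*\setminus S$ for some set $S\subset\C^*$ with at most $k$ points.
\end{definition}

\begin{lemma}\label{lem_cov}
Let $0$ be a non degenerate parabolic point of $f=f_{\lambda,s}$. Let $S$ be the image under $E\circ\phi$ of the singular values of $f$ that lie in $B$. Then the horn map $h$ is a covering over $\C^*\setminus S$. Its restriction to the component $W$ of $\Omega$ containing $0$ belongs to $\cal H_2$, and to $\cal H_1$ if $s=0$.
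\end{lemma}

\begin{proof}
Let $D$ be a disk with $E(D)\cap S=\varnothing$, and let $w$ satisfy $\phi(\psi(w))\in D$. We need an inverse branch of $\phi\circ\psi$ on $D$ through $w$.

Let $(z_j)_{j\in\Z}$ be the orbit of $f$ with $z_{qk}=\psi(w+k)$. For $j$ large, $z_j$ is deep in a petal, so there is a holomorphic $\gamma_j:D\to B$ with
\[\gamma_j(\phi(z_0))=z_j,\qquad \phi\circ\gamma_j\equiv\on{id}\bmod\Z.\]
Such a map is univalent and its image contains no singular value. So it lifts under $f$ to a map $\gamma_{j-1}$ with the same properties. This defines $\gamma_j$ for all smaller $j$.

Univalent maps omitting $0$ form a normal family, and $z_{-qk}\to0$. By Hurwitz's theorem, $\gamma_{-qk}\to0$ locally uniformly as $k\to+\infty$. Hence, on any disk compactly contained in $D$, the map $\gamma_{-qk}$ eventually takes its values in the repelling petal, where $\psi$ has an inverse. The required branch is $T_k\circ\psi^{-1}\circ\gamma_{-qk}$.

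If a Jordan curve lies in $\psi^{-1}(B)$, so does its inside, by the maximum principle applied to $f^n\circ\psi$. So the component $\wt W$ of $\psi^{-1}(B)$ containing an upper half plane is simply connected. It is $T_1$-invariant, hence $E(\wt W)\cup\{0\}$ is a simply connected domain of $\C$. This domain is not $\C$, because $\psi(\C)$ is dense and so meets $A$. It therefore contains no punctured neighborhood of $\infty$, and equals $W$.
\end{proof}

For $h\in\cal H_k$ we write
\[h(z)=z+az^2+(a^2+b)z^3+\cdots,\qquad \kappa=a^2/b.\]
When $a\neq0$, the number $-1/\kappa$ is the iterative residue. Let $\varrho$ be the largest radius for which there is an inverse branch $G:D(0,\varrho)\to W$ of $h$. It is finite since $W\neq\C$. The classical estimates for the univalent map $G$ give
\begin{equation}\label{eq_koebe}
|a|\varrho\leq2,\qquad |b|\varrho^2\leq1,\qquad D(0,\varrho/4)\subset G(D(0,\varrho)).
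\end{equation}
The next lemma, proved in section~\ref{subsec_comp}, gives bounds in the other direction.

\begin{lemma}\label{lem_comp}
There are universal constants $c,C,\epsilon_0>0$ such that:
\begin{enumerate}
\item if $h\in\cal H_1$, then $|a|\varrho\geq c$;
\item if $h\in\cal H_2$, then $\max(|a|,|b|^{1/2})\,\varrho\geq c$;
\item if $h\in\cal H_2$ and $\kappa=\epsilon^2$ with $0<\epsilon<\epsilon_0$, then $S$ has two elements and their orbits tend to $0$. Moreover, in the coordinate $u=-\epsilon/(az)$, the map $h$ reads
\begin{equation}\label{eq_form}
\wh h(u)=u+\epsilon+\beta(1/u),
\end{equation}
where $\beta(0)=0$ and $|\beta'(x)+1|\leq C|x|$ for $|x|\leq1/C$.
\end{enumerate}
\end{lemma}

We take $\epsilon_0$ small enough for lemma~\ref{lem_two} below to hold as well.

\subsection{Classification of parameters}

Let $\lambda\in I$ be a root of unity. We say that $(\lambda,s)$ is of \emph{type $D$} if the parabolic point $0$ of $f_{\lambda,s}$ is degenerate. We say that it is of \emph{type $N$} (nearly degenerate horn map) if $0$ is non degenerate and the horn map satisfies $0<\kappa<\epsilon_0^2$.

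In both cases two singular values lie in the parabolic basin $B$, by (F2) for type $D$ and by lemma~\ref{lem_comp} for type $N$. Hence $s\neq0$, and all singular values lie in $A\cup B$. By (F2) and (F3),
\begin{equation}\label{eq_partition}
\C=A\sqcup B\sqcup J,\qquad \on{leb}J=0,\qquad \on{area}B<\nu_0,
\end{equation}
where $J=J(f_{\lambda,s})$.

The main lemma, proved in section~\ref{subsec_main}, says that such parameters exist.

\begin{lemma}\label{lem_main}
Let $\lambda_*\in I$ not be a root of unity. For every root of unity $\lambda$ close enough to $\lambda_*$, there is an $s$ with $|s|<3\delta$ such that $(\lambda,s)$ is of type $D$ or of type $N$.
\end{lemma}

The next two sections deduce proposition~\ref{prop_half} for each type.

\subsection{Type $D$}\label{subsec_D}

Let $(\lambda,s_0)$ be of type $D$, with $\lambda=e^{2\pi ip/q}$. After a polynomial change of variable near $0$, depending holomorphically on $s$,
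\[f_{\lambda,s}^q(z)=z\big(1+\alpha_1(s)z^q+\alpha_2(s)z^{2q}+O(z^{3q})\big).\]
We have $\alpha_1(s_0)=0$. Counting singular values gives $\alpha_2(s_0)\neq0$ and $\alpha_1(0)\neq0$.

So at $s_0$ there are two cycles of petals. Call their basins $B^+$ and $B^-$, with $\on{area}B^-<\nu_0/2$. Put $w=\mu z^q$, where $\mu^2=-q\alpha_2(s_0)$. Choose the sign of $\mu$ so that the attracting axes of $B^+$ are given by $w>0$.

Fix a small $r<1/100$. For $0<|w|\leq r$ and $s$ near $s_0$, the map $f^q_{\lambda,s}$ changes $\log w$ by
\[\eta w-w^2,\qquad\text{where }\eta=q\alpha_1(s)/\mu,\]
up to an error of at most $|w|^2/100$. Since $\alpha_1$ is not constant, we can let $s\to s_0$ in such a way that $0<\eta<r/10$. Consider the rectangle
\[\log(2\eta/3)\leq\log|w|\leq\log r,\qquad|\arg w|\leq\pi/6.\]
In it, $\log w$ moves by less than $1/100$. With $w=\rho e^{i\varphi}$,
\[\eta w-w^2=\rho(\eta\cos\varphi-\rho\cos2\varphi)+i\rho\sin\varphi\,(\eta-2\rho\cos\varphi).\]
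Within distance $1/100$ of any side of the rectangle, the component of this vector along the inner normal to that side is at least $\rho^2/10$. So the rectangle is mapped into its interior.

Thus $f_{\lambda,s}^q$ maps each of the $q$ corresponding truncated sectors of the $z$-plane into its own interior. By Schwarz's lemma, each of them is attracted to a fixed point that it contains. As $r$ is small, we get an attracting cycle that is not old.

Under $f_{\lambda,s_0}$, every point of $B^+$ has an iterate with $0<|w|<r$ and $|\arg w|<\pi/6$. So every point of $A\cup B^+$ lies in an attracting basin of $f_{\lambda,s}$ once $s$ is close enough to $s_0$. By \eqref{eq_partition} and dominated convergence,
\[\limsup\nu(f_{\lambda,s})\leq\on{area}B^-<\nu_0/2.\]
This proves proposition~\ref{prop_half} for type $D$.

\subsection{Type $N$}\label{subsec_N}

Let $f=f_{\lambda,s}$ be of type $N$, with horn map $h$ defined on all of $\Omega$. Let $\cal B$ be the set of points of $\C^*$ whose orbit under $h$ is infinite and tends to $0$. It is open, and it contains $S$. The following two lemmas are proved in the next sections.

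\begin{lemma}\label{lem_null}
The points of $\C^*\setminus\cal B$ at which all iterates of $h$ are defined form a set of measure zero.
\end{lemma}

\begin{lemma}\label{lem_two}
For small real $\sigma\neq0$, the map $h_\sigma$ has an attracting fixed point $z_*\neq0$, which tends to $0$ with $\sigma$. Moreover $\cal B$ is the union of two Borel sets $\cal B^+$ and $\cal B^-$ with the following property. If $z\in\cal B^\pm$, then $e^{2\pi i\sigma}z$ is attracted to $z_*$ under $h_\sigma$ whenever $\pm\sigma>0$ is small enough.
\end{lemma}

We classify the points $x\in B$ by the orbit of $E(\phi(x))$ under $h$:
\begin{itemize}
\item $x\in A_t$ if this orbit lands in $E(\psi^{-1}(A))$;
\item $x\in J_t$ if it lands in $E(\psi^{-1}(J))$;
\item $x\in F_t$ if it is defined forever and does not tend to $0$;
\item $x\in P_t^\pm$ if it starts in $\cal B^\pm$.
\end{itemize}
These sets cover $B$. Preimages of null sets under non constant holomorphic maps are null. So $J_t$ and $F_t$ have measure zero, by \eqref{eq_partition} and lemma~\ref{lem_null}. One of the disjoint sets $P_t^-\setminus P_t^+$ and $P_t^+\setminus P_t^-$ has area $<\nu_0/2$. Say it is the first; otherwise change the sign of $\sigma$ below. Then
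\begin{equation}\label{eq_half}
\on{area}(A\cup A_t\cup P_t^+)>1-\nu_0/2.
\end{equation}

Take $\sigma=1/N$ with $N$ a large integer, and let $f_n$ be the sequence given in section~\ref{subsec_details}. For large $n$ it belongs to our family, with the same $s$. Let $Z_\sigma$ be the set of points that lie in an attracting basin of $f_n$ for all large $n$. It contains $A$. For $x\in B$, as long as the iterates are defined,
\begin{equation}\label{eq_semi}
g_\sigma^{j+1}(x)=\psi(w_j),\qquad\text{with }E(w_j)=h_\sigma^j\big(e^{2\pi i\sigma}E(\phi(x))\big).
\end{equation}

Write $z_*=E(w_*)$ and $x_*=\psi(w_*)\in B$. Then $x_*$ is fixed by $g_{\sigma+k}$ for some $k\in\Z$, with multiplier $h_\sigma'(z_*)$. So a small closed disk $\Delta\subset B$ around $x_*$ is mapped into its interior by $g_{\sigma+k}$. For large $n$, the same holds for an iterate of $f_n$. Thus $\Delta$ is attracted to a cycle of $f_n$ that meets $\Delta$. This cycle is not old.

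Let $x\in P_t^+$, and let $N$ be large. By lemma~\ref{lem_two} and \eqref{eq_semi}, a finite composition of maps $g_{\sigma+k}$, $k\in\Z$, sends $x$ to the interior of $\Delta$. Hence $x\in Z_\sigma$.

Let $x\in A_t$. An iterate of $g_0$ sends $x$ into $A$. For $N$ large, so does the same iterate of $g_\sigma$. Again $x\in Z_\sigma$.

By \eqref{eq_half} and dominated convergence, $\on{area}Z_\sigma>1-\nu_0/2$ for large $N$. Fix such an $N$. Then $\nu(f_n)<\nu_0/2$ for large $n$, which proves proposition~\ref{prop_half} for type $N$.

\subsection{Proof of lemma~\ref{lem_null}}

Let $X$ be the set in question. Let $Y$ be the complement in $\C^*$ of the orbits of the points of $S$. These orbits tend to $0$, so $Y$ is a hyperbolic domain with a puncture at $\infty$. We have $h^{-1}(Y)\subset Y$, and $h$ is a covering over $Y$. The non empty open set $A'=E(\psi^{-1}(A))$ lies in $Y$, and $h$ is not defined there.

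We first check that $\infty$ is repelling. Let $\tau:\D^*\to Y$ be the covering associated with a small loop around $\infty$. It has a simple pole at $0$. The branch of $h^{-1}\circ\tau$ with a pole at $0$ continues to a single valued map $\D^*\to h^{-1}(Y)$. This map has the form $\tau\circ\Theta$, where $\Theta:\D\to\D$ fixes $0$. As $\tau\circ\Theta$ avoids $A'$, the map $\Theta$ is not onto. So $|\Theta'(0)|<1$, as required.

Let $z\in X$. Its orbit tends neither to $0$ nor to $\infty$. Since $h$ is continuous at these two fixed points, the orbit accumulates at some $x\in\C^*$. We have $x\notin\cal B$ because $\cal B$ is open. Hence $x\in Y$.

Choose a simply connected domain $U\subset Y$ containing $x$ and a closed disk $\Delta\subset A'$. Take a subsequence along which $h^n(z)\to x$, and let $\gamma_n:U\to\C^*$ be the branch of $h^{-n}$ sending $h^n(z)$ to $z$. Put $r_n=|\gamma_n'(x)|$. By Koebe's theorems, $r_n$ is bounded, and $\gamma_n(\Delta)$ contains a disk of radius comparable to $r_n$ at distance $O(r_n)$ from $z$.

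The points of $\gamma_n(\Delta)$ leave $\Omega$ at time $n$ exactly. So these disks avoid $X$ and are pairwise disjoint, which forces $r_n\to0$. Therefore $z$ is not a density point of $X$, and $\on{leb}X=0$.\qed

\subsection{Proof of lemma~\ref{lem_two}}

We use the coordinate $u$ of \eqref{eq_form}. Along the orbit of a point of $\cal B$ we have $\Re u\to+\infty$. Let $\cal B^-$ be the set of points of $\cal B$ for which $\Im u\geq0$ infinitely often along the orbit. Define $\cal B^+$ likewise with $\Im u\leq0$. Complex conjugation preserves the form \eqref{eq_form} and exchanges the two cases, so we only treat $\sigma<0$.

Put $t=-2\pi\sigma>0$. Then $h_\sigma$ reads $\wh h_t=e^{it}\wh h$. The number $\epsilon$ is fixed and $t$ tends to $0$. Solving $h(z)/z=e^{it}$ near $0$ gives a fixed point $u_*$ of $\wh h_t$ such that $u_*-i\epsilon/t$ stays bounded. Put $R=|u_*|$. Then $Rt\to\epsilon$ and $\Re u_*$ is bounded.

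For $C\leq|u|\leq3R$, the bound on $\beta'$ gives
\[\frac{\wh h_t(u)-u_*}{u-u_*}
=e^{it}\Big(1+\frac{\beta(1/u)-\beta(1/u_*)}{u-u_*}\Big)
=\exp\Big(it+\frac1{uu_*}+O\Big(\frac1{R|u|^2}\Big)\Big).\]
Here and below, the constants in $O(\cdot)$ are universal. Introduce polar coordinates $(\omega,y)$ around $u_*$ by
\[1-u/u_*=\exp(i\omega-y/R).\]
One iteration changes $\omega$ by $t+O(1/(R|u|))$. Up to an error $O(1/|u|^2)$, it changes $y$ by
\[-R\Re\frac1{uu_*}=\frac{|u|^2+R^2(1-e^{-2y/R})-4\Re u\,\Re u_*}{2R|u|^2}.\]
Now $4\Re u\,\Re u_*\leq|u|^2/2+8(\Re u_*)^2$. So for bounded $y$ the right hand side is at least $1/(4R)+(y+o(1))/|u|^2$. Hence there is a universal constant $y_*\geq C+1$ such that, for small $t$, one iteration increases $y$ by at least
\begin{equation}\label{eq_gain}
\frac1{4R}+\frac{y-y_*}{|u|^2}\qquad\text{whenever }|u|\geq C\text{ and }-2\leq y\leq y_*.
\end{equation}

For small $t$, the closed disk $\{y\geq y_*\}$ centered at $u_*$ lies in $\{|u|>C\}$. By \eqref{eq_gain} and the maximum principle, it is mapped into its interior. So $u_*$ is attracting and attracts this disk.

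It remains to see that our points enter the disk. Let $z\in\cal B^-$. Choose an iterate of $z$ under $h$ whose coordinate $u$ has $\Im u\geq0$ and $x=\Re u$ large; how large depends only on $\epsilon$. Let $u_0$ be the same iterate of $e^{2\pi i\sigma}z$ under $h_\sigma$. Let $u_j=\wh h_t^{\,j}(u_0)$, with polar coordinates $(\omega_j,y_j)$. As $t\to0$ we have $u_0\to u$, so
\[R\omega_0\to x,\qquad y_0\to\Im u\geq0.\]

Let $n=\lfloor1/(2t)\rfloor$, and suppose that the orbit has not entered the disk by time $n$. We show by induction that, for $j\leq n$,
\begin{equation}\label{eq_ind}
\omega_0+jt/2\leq\omega_j\leq\omega_0+2jt,\qquad y_j\geq-2+j/(4R).
\end{equation}
Assume this for all indices $l\leq j$. Then $0<\omega_l<\pi/2$, so
\[|u_l|\geq R\sin\omega_l\geq R\omega_l/2\geq(x+l\epsilon)/5.\]
Since $x$ is large, we get $|u_l|\geq C$, each step changes $\omega$ by an amount in $[t/2,2t]$, and $\sum_{l\leq j}(y_*+2)/|u_l|^2\leq1$. With $y_0\geq-1$ and \eqref{eq_gain}, this gives \eqref{eq_ind} for $j+1$.

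Taking $j=n$ gives $y_*\geq-2+n/(4R)$. The right hand side tends to $-2+1/(8\epsilon)$ as $t\to0$. If $\epsilon_0\leq1/(8(y_*+2))$, this is impossible for small $t$.\qed

\subsection{Proof of lemma~\ref{lem_comp}}\label{subsec_comp}

Consider a sequence $h_n:W_n\to\C$ in $\cal H_k$, with sets $S_n$ and inverse branches $G_n$. Assume that $\varrho_n\to\varrho\in\,]0,+\infty[$. After extraction, $G_n$ tends to a univalent map $G$ on $D(0,\varrho)$, and the points of $S_n$ converge in the sphere. Let $S$ be the set of those limits that lie in $\C^*$.

Cover a path of $\C^*\setminus S$ starting near $0$ by a chain of small disks. For large $n$, the map $G_n$ continues along the chain, and its branches are univalent and omit $0$. By the theorems of Vitali and Hurwitz they converge, disk after disk, to univalent maps omitting $0$. So $G$ continues along every such path.

Let $V$ be the union of the images of all branches of $G$. Suppose two branches take the same value $z$, at $\xi$ and at $\xi'$. By Hurwitz's theorem, $h_n(z)$ tends both to $\xi$ and to $\xi'$, so $\xi=\xi'$. Thus the branches are the local inverses of one holomorphic map $h:V\to\C$, and $h_n\to h$ locally uniformly on $V$.

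\begin{Claim*}
The map $h$ is not the identity. For each attracting axis of $h$ at $0$, the orbit of some point of $S$ stays in $V$ and tends to $0$ along this axis.
\end{Claim*}

\begin{proof}
Suppose $h=\on{id}$. Take $r>\varrho$ such that the circle of radius $r$ avoids $S$. Continue $G_n$ to this circle and then once around it. The initial and final branches are both close to the identity, so their images meet and they coincide. The circle therefore lifts homeomorphically to a Jordan curve in $W_n$. The inside of this curve lies in $W_n$, and $h_n$ maps it isomorphically onto $D(0,r)$ by the argument principle. So $\varrho_n\geq r$ for large $n$, which is false.

The rest is Fatou's argument. Let $\chi$ be the inverse of an attracting Fatou coordinate for the given axis. It is defined on a right half plane, where $\chi=G\circ\chi\circ T_1$. As long as its image avoids $S$, the monodromy theorem lets us use this formula to extend $\chi$ by one unit to the left. The extension takes its values in $V\setminus\{0\}$ and satisfies $h\circ\chi=\chi\circ T_1$, so it is still injective. No injective entire function omits $0$. Hence the image of $\chi$ meets $S$ at some stage.
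\end{proof}

In particular $h$ has at most $k$ attracting axes. So $a\neq0$ if $k=1$, and $(a,b)\neq(0,0)$ if $k=2$. Every map of $\cal H_k$ can be rescaled so that $\varrho=1$, and parts (1) and (2) follow by contradiction.

For part (3), take $\epsilon_0\leq1$ and rescale so that $a=\epsilon$ and $b=1$. Then $c\leq\varrho\leq1$, so $h$ is univalent on $D(0,c/4)$. In the coordinate $u=-1/z$ it reads $u+\epsilon-1/u+\cdots$. Compactness of univalent maps gives \eqref{eq_form} with a universal $C$. It follows that
\[\Im\wh h(u)-\Im u\geq\frac{\Im u-C/2}{|u|^2}\geq\frac{C}{2|u|^2}\qquad\text{if }\Im u>C.\]
So the half plane $\Im u>C$ is invariant, and its orbits tend to $u=\infty$, that is to $z=0$. The same holds for $\Im u<-C$.

Now take any sequence of such maps with $\epsilon_n\to0$, and extract a limit as above. The limit reads $u-1/u+\cdots$, and its attracting axes are the directions $\pm i\infty$. By the claim, two distinct points of $S$ have iterates in these two half planes. For large $n$ the same is true of two points of $S_n$, which are then all of $S_n$. This proves part (3) for some $\epsilon_0>0$.\qed

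\subsection{Proof of lemma~\ref{lem_main}}\label{subsec_main}

The term $st^{m+1}$ is negligible on compact sets and dominant near infinity. This has the following consequence.

\begin{lemma}\label{lem_far}
There is $R_0$ with the following property. Let $\lambda\in I$, and let $z(s)$ be holomorphic for $|s|<2\delta$, with $z(s)\notin A_{\lambda,s}$ for all such $s$. If the orbit of $z(0)$ under $f_{\lambda,0}$ is bounded, then $|z(0)|\leq R_0$.
\end{lemma}

\begin{proof}
Suppose first that $|s|=\delta$ and that $L=sz^{m+1}$ is real and positive. Integrate along $[0,z]$, with $t=z(1-\tau/L)$:
\[f_{\lambda,s}(z)=\frac{\lambda z}{L}\,e^{L+P(z)}\int_0^L
\exp\Big(P(t)-P(z)-L\big(1-(1-\tau/L)^{m+1}\big)\Big)\,d\tau.\]
Here $P(t)-P(z)=O(\tau/|z|)$ and $L(1-(1-\tau/L)^{m+1})\geq\tau$. By dominated convergence the integral tends to $1/(m+1)$ as $z\to\infty$. So for large $|z|$, uniformly in such $s$,
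\begin{equation}\label{eq_large}
\log|f_{\lambda,s}(z)|\geq L/2\geq|z|.
\end{equation}

Let $z_n(s)=f_{\lambda,s}^n(z(s))$. These points avoid $D(z_K,r_K)$. So the functions
\[\ell_n(s)=\log\big(|z_n(s)-z_K|/r_K\big)\]
are harmonic and non negative. By Harnack's inequality, $\ell_n(0)/3\leq\ell_n(s)\leq3\ell_n(0)$ for $|s|\leq\delta$.

Assume that $\ell_n(0)$ exceeds a large constant. Then $|z_n(s)|\geq\frac12r_Ke^{\ell_n(0)/3}$ for $|s|\leq\delta$. In particular $z_n$ has no zero there, so $s\,z_n(s)^{m+1}$ winds once around $0$ along $|s|=\delta$. It is therefore real and positive at some point $s$ of this circle. Applying \eqref{eq_large} there gives
\[\ell_{n+1}(0)\geq\ell_{n+1}(s)/3\geq2\ell_n(0).\]
By induction, the orbit of $z(0)$ is unbounded as soon as $\ell_0(0)$ exceeds this constant.
\end{proof}

Now suppose that lemma~\ref{lem_main} fails along a sequence of roots of unity $\lambda=e^{2\pi ip/q}$ tending to $\lambda_*$. All the constants below are independent of the term of this sequence.

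\medskip
\noindent\textbf{Step 1: the horn maps stay far from degenerate.}
There is no parameter of type $D$. So the horn map of $f_{\lambda,s}$ is defined for all $|s|<3\delta$, and $a(s)$, $b(s)$ are holomorphic. By lemma~\ref{lem_comp} they have no common zero. So $\kappa(s)$ is a holomorphic map to the sphere.

There is no parameter of type $N$ either. So $\kappa$ omits the interval $]0,\epsilon_0^2[$, and by Montel's theorem the maps $\kappa$ form a normal family as $\lambda$ varies. By lemma~\ref{lem_comp}(1) and \eqref{eq_koebe}, $|\kappa(0)|\geq c^2$. Hence no limit map is identically $0$. A non constant limit is open and omits the interval, so it omits $0$ too. Therefore $|\kappa|$ has a uniform positive lower bound on $|s|\leq2\delta$. By lemma~\ref{lem_comp}(2), there is a constant $c_1\in\,]0,1[$ such that
\[|a(s)|\,\varrho(s)\geq c_1\qquad\text{for }|s|\leq2\delta.\]

\medskip
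\noindent\textbf{Step 2: orbits high in the cylinder are bounded.}
Let $w$ satisfy $|E(w)|<c_1\varrho(0)/8$, and put
\[w(s)=w+\frac1{2\pi i}\log\frac{a(0)}{a(s)},\qquad w(0)=w.\]
By step~1 and \eqref{eq_koebe}, $|E(w(s))|<\varrho(s)/4$ for $|s|<2\delta$. So $\psi_s(w(s))$ lies in the parabolic basin of $f_{\lambda,s}$. Lemma~\ref{lem_far} applies to this point and to each of its iterates.

From now on $s=0$, and we write $f=f_{\lambda,0}$ and $v=v_\lambda$. We have shown that
\begin{equation}\label{eq_bounded}
|f^l(\psi(w))|\leq R_0\qquad\text{if }l\geq0\text{ and }|E(w)|<c_1\varrho/8.
\end{equation}

The only singular value in $B$ is $v$. Let $w_0=\phi(v)$ and $H=\{\Im w>\Im w_0\}$. By lemma~\ref{lem_cov}, $\varrho\geq|E(w_0)|$. Lift $G$ to a map $\wt G$ on $H$, with $E\circ\wt G=G\circ E$. For $k\in\Z$ and $0\leq l<q$, set
\[\chi_{qk+l}=f^l\circ\psi\circ T_k\circ\wt G:H\to B.\]
Then
\begin{equation}\label{eq_chi}
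f\circ\chi_{j-1}=\chi_j,\qquad\phi\circ\chi_j\equiv\on{id}\bmod\Z.
\end{equation}
By Koebe's growth theorem, $|G(\xi)|\leq4|\xi|$ for $|\xi|\leq\varrho/2$. Fix $M$ with $e^{-2\pi M}<c_1/32$. Then \eqref{eq_bounded} gives
\begin{equation}\label{eq_high}
|\chi_j(w)|\leq R_0\qquad\text{if }j\in\Z\text{ and }\Im w\geq\Im w_0+M.
\end{equation}

\medskip
\noindent\textbf{Step 3: the singular value is close to the Julia set.}
The point $v_{\lambda_*}$ lies in $J(f_{\lambda_*,0})$. Otherwise, by (F2), the closure of the singular orbits would meet the Julia set at most in a parabolic cycle. It could then contain neither a Cremer point nor the boundary of a Siegel disk, which contradicts (F2) at $0$.

Repelling cycles are dense in the Julia set and persist under perturbation. Hence
\[d=\on{dist}(v,J(f))\longrightarrow0\qquad\text{as }\lambda\to\lambda_*.\]

\medskip
\noindent\textbf{Step 4: the contradiction.}
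Since $f=\lambda f_{1,0}$ has no critical point, there is a constant $r_0>0$ with the following property. For $|z|\leq R_0$, the inverse branch of $f$ sending $f(z)$ to $z$ is defined on $D(f(z),r_0)$.

Take $\lambda$ far along the sequence, so that $d$ is small. For an integer $L\geq1$, consider the simply connected domain
\[U=H\cup\big\{w\ \big|\ |\Re(w-w_0)|<L+\tfrac12,\ \Im(w-w_0)>-L\big\}.\]
We show, by descending induction on $j$, that every $\chi_j$ extends to a holomorphic map $U\to B$. Such an extension satisfies \eqref{eq_chi}, so it is univalent.

For $j$ large, $\chi_j(w_0+i)$ is deep in a petal. The inverse of the Fatou coordinate then extends $\chi_j$ to a disk centered at $w_0+i$ that contains $U\setminus H$.

Suppose now that $\chi_j$ extends to $U$. If $v\notin\chi_j(U)$, we lift $\chi_j$ under $f$, and this extends $\chi_{j-1}$.

Otherwise $v=\chi_j(w_1)$ for a single point $w_1\in U$, and $w_1\in w_0+\Z$ by \eqref{eq_chi}. So $U$ contains $H\cup D(w_1,1/2)$, which is a translate of a fixed domain. Let $Q$ be the $1/4$-neighborhood of the segment $[w_1,w_1+iM]$. Koebe's one quarter theorem gives $|\chi_j'(w_1)|\leq8d$. By the distortion theorem, the diameter of $\chi_j(Q)$ is at most a constant times $d$, where the constant depends only on $M$. We may therefore assume that this diameter is $<r_0$.

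By \eqref{eq_high}, $|\chi_{j-1}(w_1+iM)|\leq R_0$. So the corresponding inverse branch of $f$ is defined on all of $\chi_j(Q)$. It extends $\chi_{j-1}$ to $H\cup Q$, which is a neighborhood of $w_1$. Now $\chi_j$ takes no singular value on $U\setminus\{w_1\}$, and the lift has trivial monodromy around $w_1$. So $\chi_{j-1}$ extends to $U$, and the induction is complete.

The condition on $d$ did not depend on $L$. Hence $\chi_0$ extends to a univalent map $\C\to B$. This is absurd, and lemma~\ref{lem_main} is proved.\qed

\medskip
The proofs of proposition~\ref{prop_half} and theorem~\ref{thm_main} are now complete.

\subsection{Proof of theorem~\ref{thm_same}}

We use the following special case of \cite[Theorem~1.1]{QQ}.

\begin{theorem*}[Qiao, Qu]
Let $\theta$ be irrational and not a Brjuno number. Suppose that, from some point on, its continued fraction consists of blocks of bounded length, separated by runs of $1$'s whose lengths tend to infinity. Then the Julia set of $e^{2\pi i\theta}z+z^2$ has positive measure.
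\end{theorem*}

Call a number \emph{golden} if its continued fraction ends with an infinite run of $1$'s. Golden numbers are dense. By section~\ref{subsec_red}, each of them is the rotation number of an admissible function.

Let $f$ be admissible with a golden rotation number $\theta$. We run the proof of proposition~\ref{prop_half} with $\lambda_*=e^{2\pi i\theta}$. By lemma~\ref{lem_main}, we may take for $p/q$ a convergent of $\theta$ of arbitrarily high order, which we choose even: $p/q=[d_0;d_1,\dots,d_r]$. The function $\wt f$ obtained in section~\ref{subsec_D} or~\ref{subsec_N} has rotation number
\[[d_0;d_1,\dots,d_r]\qquad\text{or}\qquad[d_0;d_1,\dots,d_r,n\pm1/N].\]
Since $n+1/N=[n;N]$ and $n-1/N=[n-1;1,N-1]$, at most three entries have been added. Append one very large entry and then an infinite run of $1$'s, and multiply $\wt f$ by the constant that gives it this rotation number. The conclusion of proposition~\ref{prop_half} still holds, and the rotation number is golden again.

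Repeat this in nested neighborhoods, as in section~\ref{subsec_red}, keeping longer and longer runs of $1$'s. The limit $f$ satisfies $\nu(f)=0$. Its rotation number $\theta$ is as close as we like to the initial one, and its continued fraction has the required form, with blocks of length at most $4$. Since $0$ is a Cremer point of $f$, Brjuno's theorem shows that $\theta$ is not a Brjuno number. The theorem of Qiao and Qu applies.\qed

\begin{thebibliography}{McM}

\bibitem[Be1]{Be1} W.~Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. 29 (1993), 151--188.

\bibitem[Be2]{Be2} W.~Bergweiler, \emph{On the number of critical points in parabolic basins}, Ergodic Theory Dynam. Systems 22 (2002), 655--669.

\bibitem[BC]{BC} X.~Buff, A.~Ch\'eritat, \emph{Quadratic Julia sets with positive area}, Ann. of Math. 176 (2012), 673--746.

\bibitem[BE]{BE} X.~Buff, A.~Epstein, \emph{A parabolic Pommerenke-Levin-Yoccoz inequality}, Fund. Math. 172 (2002), 249--289.

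\bibitem[C1]{Cthese} A.~Ch\'eritat, \emph{Recherche d'ensembles de Julia de mesure de Lebesgue positive}, thesis, Orsay, 2001.

\bibitem[C2]{Cmes} A.~Ch\'eritat, \emph{The measure of quadratic Julia-Lavaurs sets with a bounded type virtual Siegel disk is zero}, arXiv preprint, 2004.

\bibitem[C3]{Cgeom} A.~Ch\'eritat, \emph{Ghys-like models providing trick for a class of simple maps}, arXiv:math/0410003.

\bibitem[C4]{Chunt} A.~Ch\'eritat, \emph{The hunt for Julia sets with positive measure}, in Complex dynamics: families and friends, A K Peters, 2009.

\bibitem[C5]{Ccubic} A.~Ch\'eritat, \emph{On the size of Siegel disks with fixed multiplier for cubic polynomials}, arXiv preprint, 2020.

\bibitem[D]{D} A.~Douady, \emph{Does a Julia set depend continuously on the polynomial?}, Proc. Sympos. Appl. Math. 49 (1994), 91--138.

\bibitem[E]{E} A.~Epstein, \emph{Towers of finite type complex analytic maps}, thesis, CUNY, 1993.

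\bibitem[EL]{EL} A.~Eremenko, M.~Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier 42 (1992), 989--1020.

\bibitem[La]{Lav} P.~Lavaurs, \emph{Syst\`emes dynamiques holomorphes: explosion de points p\'eriodiques paraboliques}, thesis, Orsay, 1989.

\bibitem[Ly]{L} M.~Lyubich, \emph{On typical behavior of the trajectories of a rational mapping of the sphere}, Soviet Math. Dokl. 27 (1983), 22--25.

\bibitem[McM]{McM} C.~McMullen, \emph{Self-similarity of Siegel disks and Hausdorff dimension of Julia sets}, Acta Math. 180 (1998), 247--292.

\bibitem[N]{N} R.~Nevanlinna, \emph{\"Uber Riemannsche Fl\"achen mit endlich vielen Windungspunkten}, Acta Math. 58 (1932), 295--373.

\bibitem[P]{P} C.~L.~Petersen, \emph{Local connectivity of some Julia sets containing a circle with an irrational rotation}, Acta Math. 177 (1996), 163--224.

\bibitem[PZ]{PZ} C.~L.~Petersen, S.~Zakeri, \emph{On the Julia set of a typical quadratic polynomial with a Siegel disk}, Ann. of Math. 159 (2004), 1--52.

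\bibitem[QQ]{QQ} J.~Qiao, H.~Qu, \emph{Arithmetic conditions for Julia sets to have positive area}, arXiv:2608.24316.

\bibitem[S1]{S1} M.~Shishikura, \emph{The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets}, Ann. of Math. 147 (1998), 225--267.

\bibitem[S2]{S2} M.~Shishikura, \emph{Bifurcation of parabolic fixed points}, in The Mandelbrot set, theme and variations, London Math. Soc. Lecture Note Ser. 274 (2000), 325--363.

\end{thebibliography}

\end{document}
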